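\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{procedure}{Procedure}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newcommand{\one}{\mathbf 1}
\newcommand{\Imag}{\operatorname{Im}}

\title{Randomization Inference in Two-Sided Market Experiments\\ without Nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study experiments that randomize buyers and sellers independently. The two-way studentized permutation test of Liu, Shaikh and Toulis is exact under the sharp null of no spillover, and asymptotically valid for a zero average spillover if buyer averages remain heterogeneous. We show that without this nondegeneracy its null rejection probability can tend to $1/2$, and we construct a test that does not need it. The new test also covers total effects. It is finite-sample valid under the sharp null. It is uniformly asymptotically valid under the weak null whenever no single buyer or seller dominates, even if the estimator is not asymptotically normal. Non-normality is handled by adding $(1+z_{1-\alpha}^2)/2$ times a spectral norm to the rejection threshold, and this constant cannot be lowered. The test attains the asymptotic power envelope in a Gaussian two-way model with arbitrary variance components. For total effects, no conditional randomization test matches its power at small significance levels.
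\end{abstract}

\section{Introduction}

Platforms that connect buyers with sellers can evaluate a policy by randomizing both populations and treating a pair only when both of its members are selected. These multiple randomization designs (Johari et al., 2022; Bajari et al., 2023; Masoero et al., 2026) reveal spillovers as well as the total effect of the policy. The error of the natural estimator has three parts: one due to buyers, one due to sellers, and an interaction. In degenerate cases, where the interaction is not negligible, the error need not be approximately normal.

Liu, Shaikh and Toulis (2025), henceforth LST, develop conditional randomization tests for these designs. Their main asymptotic result, Theorem 4.2, shows that a two-way studentized permutation test, which is exact under the sharp null of no buyer spillover, is also asymptotically valid when only the average spillover is zero. It assumes bounded fourth moments, comparable numbers of buyers and sellers, and buyer averages whose variance stays away from zero. LST report over-rejection in simulations when the last condition fails (their Appendix C.1). They leave the weak null for total effects unresolved (Appendix C.2), and their block test for total effects loses considerable power in simulations (Section 5.1).

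In this paper, we give one procedure for spillover and total effects that addresses these three points (Theorem \ref{thm:main}). It is finite-sample valid under the sharp null, for arbitrary outcomes. Under the weak null it needs only a Lindeberg-type condition, with no restriction on the variance components, the limit law or the relative sizes of the two sides. Under a slightly stronger condition it detects effects at the scale of a full-sample standard error in every regime. When the interaction has small spectral norm, it is asymptotically equivalent to a Wald test.

Two ingredients drive the result. The first is a tail inequality for Gaussian bilinear polynomials, which says how much must be added to a Wald threshold to protect against non-normality. The second is an asymptotic bound on the sharp-null distribution of our statistic that holds uniformly over \emph{all} outcome arrays. It implies that finite-sample validity costs no power to first order. We also prove that the correction constant is optimal, that the power envelope is attained in a Gaussian model, and that conditional randomization tests cannot achieve the same for total effects.

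Our work builds on conditional randomization tests (Athey et al., 2018; Basse et al., 2019) and on studentization for weak nulls (Wu and Ding, 2021). The closest design-based results after LST concern Wald tests and rest on asymptotic normality. Sudijono et al.\ (2026) prove a central limit theorem that covers some degenerate cases. Tian et al.\ (2026) assume nondegeneracy and obtain a variance estimator sharper than earlier ones, which we use as a component. Non-normal limits have been studied for the mean of a randomly sampled array. In that setting Menzel (2021) and Hounyo and Lin (2026) give conservative bootstraps, Davezies et al.\ (2025) give an analytic test that is valid outside certain intermediate regimes, and Hounyo et al.\ (2026) obtain uniformly exact inference at a slower rate under degeneracy.

Section \ref{sec:setup} sets up the problem and Section \ref{sec:method} gives the procedure and the main theorem. Section \ref{sec:opt} contains the optimality results and Section \ref{sec:concl} concludes. Proofs are in the Appendix.

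\section{Setup and Notation}\label{sec:setup}

There are $I$ buyers and $J$ sellers. Limits are taken along arbitrary sequences of designs and potential outcomes with $n=\min(I,J)\to\infty$. We fix $\eta\in(0,1/2]$ and $\alpha\in(0,1/2)$, and write $z_\beta=\Phi^{-1}(\beta)$ and $z=z_{1-\alpha}$. The Euclidean, spectral and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. The letter $C$ denotes constants that do not vary along the sequence.

\begin{definition}[Two-sided complete randomization]\label{def:design}
The assignments $w^B\in\{0,1\}^I$ and $w^S\in\{0,1\}^J$ are independent, and each is uniform given a fixed number of treated units. On each side, both groups contain at least two units and at least a fraction $\eta$ of the units.
\end{definition}

\begin{assumption}[Local interference]\label{ass:local}
The outcome of pair $(i,j)$ is $Y_{ij}(w_i^B,w_j^S)$, where the four potential outcomes of each pair are fixed numbers.
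\end{assumption}

Both are maintained throughout. Let $A_1$ and $A_0$ be the treated and control buyers, let $B_0$ be the control sellers, and let $Y^0=Y(0,0)$. We treat two contrasts together.
\begin{itemize}
\item For the \emph{buyer spillover}, $Y^1=Y(1,0)$ and $B_1=B_0$.
\item For the \emph{total effect}, $Y^1=Y(1,1)$ and $B_1$ is the set of treated sellers.
\end{itemize}
The seller spillover is obtained by transposition. In each case $Y^k$ is observed on the block $A_k\times B_k$. Let $\mu_k$ be the mean of $Y^k$ over all pairs and $\hat\mu_k$ its mean over that block. Put $\tau=\mu_1-\mu_0$ and $\hat\tau=\hat\mu_1-\hat\mu_0$. We test the following hypotheses against $\tau>0$.

\begin{hypothesis}[Sharp null] $Y^1_{ij}=Y^0_{ij}$ for all $i,j$.\end{hypothesis}
\begin{hypothesis}[Weak null] $\tau\le 0$.\end{hypothesis}

Write $Y^k_{ij}=\mu_k+r^k_i+c^k_j+\Gamma^k_{ij}$, where $r^k$, $c^k$ and all rows and columns of $\Gamma^k$ sum to zero. Let
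\begin{equation}\label{eq:theta}
\theta_k=\Big(\frac{|A_k|^{-1}-I^{-1}}{I-1}\Big)^{1/2},\qquad
\phi_k=\Big(\frac{|B_k|^{-1}-J^{-1}}{J-1}\Big)^{1/2},
\end{equation}
so that $\theta_k\asymp 1/I$ and $\phi_k\asymp1/J$. Define $u_k=\theta_kr^k$, $M_1=\theta_1\phi_1\Gamma^1$, and
\[
\begin{array}{llll}
\text{spillover:}& v_1=\phi_0(c^1-c^0),& v_0=0,& M_0=\theta_0\phi_0\Gamma^0;\\[2pt]
\text{total:}& v_1=\phi_1c^1,& v_0=\phi_0c^0,& M_0=-\theta_0\phi_0\Gamma^0.
\end{array}
\]
Put $u=u_1+u_0$, $v=v_1+v_0$ and $M=M_1+M_0$.

Define random vectors $x,y$ by $\one_{A_1}/|A_1|=\one/I+\theta_1x$ and $\one_{B_1}/|B_1|=\one/J+\phi_1y$. They are independent and centered, and their covariance matrices are the centering projections $P_I$ and $P_J$. Moreover $\one_{A_0}/|A_0|=\one/I-\theta_0x$ and $\one_{B_0}/|B_0|=\one/J\pm\phi_0y$, with the plus sign for the spillover. Expanding the two block means gives
\begin{equation}\label{eq:f}
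\hat\tau-\tau=f(x,y):=u^\top x+v^\top y+x^\top My,\qquad
\sigma^2:=\operatorname{Var}(\hat\tau)=|u|^2+|v|^2+\|M\|_F^2 .
\end{equation}
Since $\sigma$ is not identified, we work with an upper bound $s\ge\sigma$. Let $U=\sum_k|u_k|$, $V=\sum_k|v_k|$, $F=\sum_k\|M_k\|_F$, and
\[
s^2=\begin{cases}U^2+\max\{V^2+\|M\|_F^2,\ F^2\}&\text{(spillover)},\\ U^2+V^2+F^2&\text{(total)}.\end{cases}
\]
Finally, let $\lambda=\|M_1\|+\|M_0\|$. Let $L$ be the largest of the absolute entries of $u_k,v_k$ and the norms of the rows and columns of $M_k$, over $k=0,1$. Thus $L$ measures the influence of one unit. Both $\lambda$ and $L$ are at most $s$.

\begin{assumption}[No dominant unit]\label{ass:lind}
$s>0$ and $L/s\to0$.
\end{assumption}

This assumption allows non-normal limits. For example, if $I,J$ are even and $Y^1_{ij}=Y^0_{ij}=(-1)^{i+j}$, it holds for the spillover, and $\hat\tau/\sigma$ converges to a product of two independent standard normals.

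\begin{example}[The nondegenerate case]\label{ex:nondeg}
If the average fourth powers of $Y^1$ and $Y^0$ are bounded, Jensen's inequality gives $|r_i^k|\le CI^{1/4}$, $|c_j^k|\le CJ^{1/4}$ and $F\le C(IJ)^{-1/2}$. Hence $L\le Cn^{-3/4}$ and $\lambda\le C/n$. The conditions of LST, and those of Tian et al.\ (2026), also give $s\ge n^{-1/2}/C$. In their settings, therefore, $L/s=O(n^{-1/4})$ and $\lambda/s=O(n^{-1/2})$.
\end{example}

\begin{example}[Failure of two-way studentization]\label{ex:fail}
LST permute buyer labels and use the statistic $\hat\tau/(V^B+V^S)^{1/2}$. Here $V^B$ is Neyman's variance estimator for the buyer averages over $B_0$, and $V^S$ is $|B_0|^{-1}-J^{-1}$ times the sample variance of the within-seller differences in means. Take $J$ even, $Y_{ij}(0,0)=0$ and $Y_{ij}(1,0)=(-1)^j$. Then $\tau=0$ and $L/s=J^{-1/2}$. The observed $V^B$ is zero, and the event $\{\hat\tau>0,V^S>0\}$ has probability tending to $1/2$.

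On this event, a relabeling $w'$ produces the statistic $d\hat\tau/(\tilde V^B+d^2V^S)^{1/2}$, where $d$ is the difference in means of $w^B$ between the groups of $w'$. We have $\tilde V^B>0$ unless $w'\in\{w^B,\one-w^B\}$, and $d=-1$ in the second case. So the observed statistic is the unique maximum of its permutation distribution, and the test rejects for large $n$. If instead $\hat\tau<0$ and $V^S>0$, it is the minimum. The rejection probability thus tends to $1/2$ at every level $\alpha$.
\end{example}

\section{Main Method}\label{sec:method}

\subsection{The test statistic}

Decompose each observed block into its mean, row effects, column effects and residuals. Define $\hat u_k,\hat v_k,\hat M_k$ from these as in Section \ref{sec:setup}, replacing the denominators $I-1$ and $J-1$ in \eqref{eq:theta} by $|A_k|-1$ and $|B_k|-1$. Let $\hat F,\hat\lambda,\hat L$ be the plug-in versions of $F,\lambda,L$.

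We use two standard errors. The first is given by
\[
\hat G^2=(|\hat u_1|+|\hat u_0|)^2+(|\hat v_1|+|\hat v_0|)^2 .
\]
This is the optimized variance estimator of Tian et al.\ (2026). It counts the interaction twice, which matters in degenerate cases. The second standard error removes the duplication, in the spirit of Cameron et al.\ (2011). Put
\[
\hat U=\sum_k\big(|\hat u_k|^2-\|\hat M_k\|_F^2\big)_+^{1/2},\qquad
\hat V=\sum_k\big(|\hat v_k|^2-\|\hat M_k\|_F^2\big)_+^{1/2},
\]
\[
\hat s^2=\begin{cases}\hat U^2+\max\{|\hat v_1|^2,\hat F^2\}&\text{(spillover)},\\ \hat U^2+\hat V^2+\hat F^2&\text{(total)}.\end{cases}
\]
Fix any positive sequence $\epsilon_n\to0$, for example $1/\log n$. Set $\hat\sigma=\hat s$ if $\hat\lambda\le\epsilon_n\hat s$, and $\hat\sigma=\max(\hat s,\hat G)$ otherwise. The statistic $T\in[0,\infty]$ is defined by requiring, for every $t\in[0,\infty)$,
\begin{equation}\label{eq:T}
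T>t\quad\Longleftrightarrow\quad
\hat\tau>t\hat\sigma+\frac{1+t^2}{2}\,\hat\lambda\quad\text{and}\quad\hat\tau>\hat L/\epsilon_n .
\end{equation}
Explicitly, $T=(2\hat\tau-\hat\lambda)/\{\hat\sigma+(\hat\sigma^2+\hat\lambda(2\hat\tau-\hat\lambda))^{1/2}\}$ when $\hat\tau>\max(\hat\lambda/2,\hat L/\epsilon_n)$, and $T=0$ otherwise. The term in $\hat\lambda$ corrects for non-normality. The condition on $\hat L$ rules out rejections driven by a single unit.

\subsection{Testing spillover and total effects}

\begin{procedure}\label{proc}\leavevmode
\begin{enumerate}
\item Compute $T$ from the observed data.
\item Compute the calibration value $t^*$ as follows.

\emph{Spillover:} $t^*$ is the $(1-\alpha)$-quantile of $T$ over all permutations of $w^B$, with $w^S$ and the outcomes in the columns $B_0$ held fixed.

\emph{Total effect:} $t^*$ is the supremum, over all $Y\in\mathbb R^{I\times J}$, of the $(1-\alpha)$-quantile of the randomization distribution of $T$ when $Y^1=Y^0=Y$. This number does not depend on the data.
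\item Reject if $T>\max(z,t^*)$.
\end{enumerate}
\end{procedure}

\begin{theorem}\label{thm:main}
For both the spillover and the total effect, Procedure \ref{proc} has the following properties.
\begin{enumerate}
\item[(a)] Under the sharp null, $P(\text{reject})\le\alpha$ for all $I,J$ and all potential outcomes.
\item[(b)] Under the weak null and Assumption \ref{ass:lind}, $\limsup P(\text{reject})\le\alpha$.
\item[(c)] If $L/s=o(\epsilon_n^2)$ and $\tau/s\to\infty$, then $P(\text{reject})\to1$.
\item[(d)] If $L/s=o(\epsilon_n^2)$ and $\lambda/s=o(\epsilon_n)$, the rejection region has the form $\hat\tau>(z+o_p(1))s$. If also $\liminf\sigma/s>0$, then $P(\text{reject})=\Phi\{(\tau-zs)/\sigma\}+o(1)$.
\end{enumerate}
\end{theorem}

Because the sequence is arbitrary, (b) holds uniformly over all weak-null populations with $0<L\le\delta_ns$, for any $\delta_n\to0$.

By Example \ref{ex:nondeg}, the regularity conditions in (b)--(d) on $L$ and $\lambda$ hold in the setting of LST when $\epsilon_n=1/\log n$. There $s^2\sim U^2+V^2$. This is the variance bound of Tian et al.\ (2026), which is at most that of LST. In every regime, Minkowski's inequality gives $s\le\operatorname{sd}(\hat\mu_1)+\operatorname{sd}(\hat\mu_0)$, the bound of Sudijono et al.\ (2026). For a constant spillover effect, $s=\sigma$.

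Parts (c) and (d) rest on the next result, which places no condition on the outcomes.

\begin{theorem}\label{thm:cal}
For every $t>z$ there is an $n_0$, depending only on $t,\alpha,\eta$ and $(\epsilon_n)$, such that $t^*\le t$ for both contrasts, every design with $n\ge n_0$, and every data set.
\end{theorem}

\begin{remark}[Computation]\label{rem:comp}
For the spillover, step 2 is an ordinary permutation test. For the total effect we have no closed form or efficient algorithm for $t^*$. There are two explicit alternatives.

The first rejects when $T>z$. The proofs show that it satisfies (b)--(d) and has size at most $\alpha+o(1)$ uniformly over all sharp-null arrays.

The second satisfies (a)--(c) and uses a version of the block test of LST. Fix $m$ with $\binom{2m}{m}\ge1/\alpha$, and let $n\ge m/\eta$. Draw at random $m$ disjoint groups of $\lfloor\eta I/m\rfloor$ buyers from each of $A_1,A_0$, and likewise for sellers. Pair groups of equal status to form $2m$ blocks. Reject if $T>z$ and the difference-in-means permutation test on the $2m$ block means rejects. Given the unordered blocks, all choices of the $m$ treated blocks are equally likely, which gives (a). Part (b) follows from $T>z$. Each block mean is $\mu_k+O_p(s)$ by the expansion leading to \eqref{eq:f}. So if $\tau/s\to\infty$, the permutation $p$-value equals $\binom{2m}{m}^{-1}$ with probability tending to one, which gives (c).
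\end{remark}

\begin{remark}[The role of Assumption \ref{ass:lind}]
Some restriction is needed in (b). Suppose a test has power tending to one along some sequence, and choose $k$ with $|A_k|\le I/2$. Changing the first row of $Y^k$ can make $\tau=0$, yet it leaves the data unchanged with probability at least $1/2$. Without restrictions, the test therefore has asymptotic size at least $1/2$.

If rejection also requires $\hat\tau>n^{-2/3}$, then (b) holds under the fourth-moment condition of LST alone. Indeed, $L\le Cn^{-3/4}$, so Assumption \ref{ass:lind} holds along subsequences with $s\ge n^{-0.7}$. Along subsequences with $s<n^{-0.7}$, the rejection probability tends to zero by Chebyshev's inequality.
\end{remark}

\section{Sharpness and Power Considerations}\label{sec:opt}

In this section $\epsilon_n=1/\log n$.

\subsection{The spectral correction}

When $\lambda/s$ does not vanish, $\hat G/s$ can remain random in the limit. However, $\hat G$ still bounds the realized gradient $|\nabla f(x,y)|$ asymptotically. The following inequality turns this into size control.

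\begin{proposition}\label{prop:gauss}
Let $f$ be any function of the form \eqref{eq:f} and let $g$ be standard normal in $\mathbb R^{I+J}$. For every $t\ge0$,
\[
P\Big\{f(g)>t|\nabla f(g)|+\frac{1+t^2}{2}\|M\|\Big\}\le1-\Phi(t).
\]
\end{proposition}

The constant cannot be lowered in the experiment.

\begin{proposition}\label{prop:sharp}
For every $0\le\kappa<(1+z^2)/2$ there is a sequence of spillover problems with $\tau=0$ that satisfies Assumption \ref{ass:lind} and has
$\liminf P\{\hat\tau>z\max(\hat s,\hat G)+\kappa\hat\lambda\}>\alpha$.
\end{proposition}

In particular, the Wald test $\hat\tau>z\hat G$ is not valid under Assumption \ref{ass:lind} alone. The construction is a design-based version of an example of Davezies et al.\ (2025).

\subsection{The power envelope}

Let $g_B\in\mathbb R^I$, $g_S\in\mathbb R^J$ and $\Xi\in\mathbb R^{I\times J}$ have independent standard normal entries, and draw
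\begin{equation}\label{eq:model}
Y^k=\mu_k\one\one^\top+a_k(P_Ig_B)\one^\top+b_k\one(P_Jg_S)^\top\pm d_kP_I\Xi P_J .
\end{equation}
The minus sign is used only for $k=0$ in the total-effect problem, and the other two potential outcomes are zero. The constants $a_k,b_k,d_k\ge0$ may vary arbitrarily along the sequence, subject to $s_*^2:=E s^2>0$. The two arms are coupled so that $\sigma=s$.

\begin{proposition}\label{prop:env}
In model \eqref{eq:model} with $\tau\ge0$, every sequence of tests with property (b) of Theorem \ref{thm:main} has average power at most $\Phi(\tau/s_*-z)+o(1)$. Procedure \ref{proc} attains this bound.
\end{proposition}

\subsection{Conditional randomization tests for total effects}

A level-$\alpha$ conditional randomization test for the total effect draws a conditioning event $\mathcal C$ from a law that depends only on the assignment $\mathbf W=(w^B,w^S)$. The event specifies a set $\mathcal U$ of focal pairs, all of which have $w_i^B=w_j^S$. The test is a function $\varphi(\mathbf W,\mathcal C,Y_{\mathcal U})\in[0,1]$ of the focal outcomes, with $E[\varphi(\mathbf W,\mathcal C,\mathbf y)\mid\mathcal C]\le\alpha$ for every fixed $\mathbf y$. This includes the block tests of LST, for any block size and any statistic.

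\begin{proposition}\label{prop:crt}
Let the $Y_{ij}(0,0)$ be independent standard normals, $Y_{ij}(1,1)=Y_{ij}(0,0)+\tau$ with $\tau>0$, and $Y(1,0)=Y(0,1)=0$. If a level-$\alpha$ conditional randomization test has average power $\beta\in(\alpha,1)$, then
\[
\tau\sqrt{IJ}\ \ge\ \frac{24}{5}\Big\{\beta\log\frac\beta\alpha+(1-\beta)\log\frac{1-\beta}{1-\alpha}\Big\}.
\]
With half of each side treated, Procedure \ref{proc} has limiting power $\beta$ when $\tau\sqrt{IJ}\to\sqrt{12}\,z+\sqrt8\,z_\beta$.
\end{proposition}

At $\alpha=0.05$ and $\beta=0.8$, the lower bound is about $9.15$, while Procedure \ref{proc} needs about $8.08$. As $\alpha\to0$, the two quantities grow like $\log(1/\alpha)$ and $\sqrt{\log(1/\alpha)}$. This is why the total-effect test is not calibrated by conditioning.

\section{Conclusion}\label{sec:concl}

In two-sided experiments, one test can be finite-sample valid under the sharp null, uniformly asymptotically valid under the weak null, and first-order efficient in model \eqref{eq:model}. This holds for spillover and total effects, without nondegeneracy. Two limitations remain. The test can be conservative when the limit law is not normal. Also, the total-effect test that has all of these properties uses a constant that we can bound asymptotically but cannot compute efficiently.

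\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Athey, S., Eckles, D. and Imbens, G. (2018). Exact $p$-values for network interference. \emph{J. Amer. Statist. Assoc.} 113.
\item Bajari, P. et al. (2023). Experimental design in marketplaces. \emph{Statist. Sci.} 38.
\item Basse, G., Feller, A. and Toulis, P. (2019). Randomization tests of causal effects under interference. \emph{Biometrika} 106.
\item Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30.
\item Cameron, A. C., Gelbach, J. and Miller, D. (2011). Robust inference with multiway clustering. \emph{J. Bus. Econom. Statist.} 29.
\item Davezies, L., D'Haultf\oe uille, X. and Guyonvarch, Y. (2025). Analytic inference with two-way clustering. arXiv:2506.20749.
\item H\'ajek, J. (1960). Limiting distributions in simple random sampling from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5.
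\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58.
\item Hounyo, U. and Lin, J. (2026). Beyond Gaussian limits: panel inference with spatially and serially dependent common effects. arXiv:2605.00709.
\item Hounyo, U., Lin, J., Song, X. and Wang, H. (2026). Uniform inference for two-way clustered data. arXiv:2611.16584.
\item Johari, R., Li, H., Liskovich, I. and Weintraub, G. (2022). Experimental design in two-sided platforms: an analysis of bias. \emph{Management Sci.} 68.
\item Kwa\'snicki, M. (2019). Fluctuation theory for L\'evy processes with completely monotone jumps. \emph{Electron. J. Probab.} 24.
\item Liu, J., Shaikh, A. M. and Toulis, P. (2025). Randomization inference in two-sided market experiments. arXiv:2504.06215.
\item Masoero, L. et al. (2026). Multiple randomization designs: estimation and inference with interference. \emph{J. R. Stat. Soc. B} 88.
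\item Menzel, K. (2021). Bootstrap with cluster-dependence in two or more dimensions. \emph{Econometrica} 89.
\item Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171.
\item Sudijono, T., Lei, L., Masoero, L., Vijaykumar, S., Imbens, G. and McQueen, J. (2026). Regression adjustments for double randomization in two-sided marketplaces. arXiv:2603.19480.
\item Tian, P., Liu, J., Shi, L. and Ding, P. (2026). Causal inference in two-sided randomization designs: factorial regression, two-way clustering, and covariate adjustment. arXiv:2609.22761.
\item Wu, J. and Ding, P. (2021). Randomization tests for weak null hypotheses in randomized experiments. \emph{J. Amer. Statist. Assoc.} 116.
\end{list}}

\appendix
\section{Proof of Main Results}

We write $f(\xi)=b^\top\xi+\frac12\xi^\top H\xi$, where $b=(u,v)$ and $H=\left(\begin{smallmatrix}0&M\\M^\top&0\end{smallmatrix}\right)$. The spectrum of $H$ is symmetric about zero, and $\|H\|=\|M\|$. The statistic $T$ is invariant under positive rescaling of the outcomes.

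\subsection{Proof of Proposition \ref{prop:gauss}}

The case $M=0$ is immediate, so we rescale to have $\|M\|=1$.

\textbf{Step 1: Reduction to a median bound.}
It suffices to prove
\begin{equation}\label{eq:median}
P(X>0)\le\tfrac12,\qquad X:=f(g)-\tfrac12 .
\end{equation}
Indeed, \eqref{eq:median} and the Gaussian isoperimetric inequality (Borell, 1975) imply that, with probability at least $\Phi(t)$, there is a point $g'$ with $|g'-g|\le t$ and $f(g')\le1/2$. Taylor's formula then gives $1/2\ge f(g')\ge f(g)-t|\nabla f(g)|-t^2/2$, as required.

\textbf{Step 2: The characteristic function.}
Since $\operatorname{tr}H=0$, diagonalization writes $f(g)$ as a sum of independent terms $\beta Z+\frac{\ell}{2}(Z^2-1)$, with $Z$ standard normal and $\ell\in[-1,1]$. At least one term has $\ell=-1$. For imaginary $\zeta$, such a term has cumulant function
\[
\frac{\beta^2\zeta^2}{2(1-\zeta\ell)}-\frac12\{\log(1-\zeta\ell)+\zeta\ell\}
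=\frac{\beta^2\zeta^2}{2(1-\zeta\ell)}+\frac12\int_0^{\ell}\frac{\zeta^2\,l}{1-\zeta l}\,dl .
\]
The last integral is against a positive measure for either sign of $\ell$. For one term with $\ell=-1$ we keep the left-hand form, whose summand $\zeta/2$ cancels the shift in $X$. Thus
\[
Ee^{\zeta X}=\frac{e^{K(\zeta)}}{\sqrt{1+\zeta}},\qquad K(\zeta)=\int_{[-1,1]}\frac{\zeta^2}{1-\zeta l}\,\nu(dl),
\]
for a finite positive measure $\nu$.

For $l\ne0$, the function $\zeta^2/(1-\zeta l)=l^{-2}\{(1-\zeta l)^{-1}-1-\zeta l\}$ is the cumulant function of a centered compound Poisson variable. For $l=0$ it is that of a normal variable. So adding $\delta$ times Lebesgue measure on $[-1,1]$ and a mass $\delta$ at zero to $\nu$ amounts to adding to $X$ an independent centered variable with variance $O(\delta)$. Letting $\delta\to0$ and using the portmanteau theorem, we may assume that $\nu$ contains these two components. In particular, $X$ has a continuous law.

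\textbf{Step 3: The curve on which $K$ is real.}
Curves of this kind are the ``spines'' of Kwa\'snicki (2019). We derive the properties that we need. The function $K$ is analytic in the upper half-plane. For $\zeta=re^{i\vartheta}$ with $0<\vartheta<\pi$ and $\gamma=\cos\vartheta$,
\[
\Imag K(\zeta)=r^2\sin\vartheta\; h(r,\gamma),\qquad
h(r,\gamma)=\int\frac{2\gamma-lr}{1-2lr\gamma+l^2r^2}\,\nu(dl).
\]
The $\gamma$-derivative of the integrand is $2(1-2lr\gamma+l^2r^2)^{-2}>0$. As $\gamma\uparrow1$, the integrand increases to $(2-lr)/(1-lr)^2$. This limit is positive if $r\le1$. If $r>1$, it is bounded below and has infinite integral. Hence $h>0$ for $\gamma$ near $1$, and symmetrically $h<0$ for $\gamma$ near $-1$.

So for each $r$ there is a unique zero $\gamma(r)$, which is smooth in $r$ by the implicit function theorem. Let $\zeta(r)$ be the corresponding point. The integrand cannot have a constant strict sign at a zero, so
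\begin{equation}\label{eq:spine}
|2\gamma(r)|\le r,\qquad\text{and hence}\qquad|1+\zeta(r)|^2=1+r\{2\gamma(r)+r\}\ge1 .
\end{equation}

In the sector $\pi/3\le\vartheta\le2\pi/3$, dominated convergence gives $K(\zeta)/\zeta^2\to\nu(\{0\})>0$ uniformly as $r\to\infty$. For large $r$, therefore, $\Imag K$ has opposite signs on the two edges of the sector, so $\zeta(r)$ lies inside it. Also $|e^{K}|\le e^{-r^2/C}$ throughout the sector for large $r$.

Put $k(r)=K(\zeta(r))\in\mathbb R$. Since $\partial_\vartheta\Imag K\neq0$ on the curve, $K'$ does not vanish there. As $|\zeta'(r)|\ge1$, neither does $k'$. Because $k(0+)=0$ and $k(r)\to-\infty$, we have $k'<0$.

\textbf{Step 4: Inversion.}
In the upper half-plane let $\omega=\sqrt{1+\zeta}$ and
\[
\Psi(\zeta)=\log\frac{\omega-1}{\omega+1},\qquad
\frac{\omega-1}{\omega+1}=\frac{|\omega|^2-1+2i\Imag\omega}{|\omega+1|^2}=\frac{\zeta}{(\omega+1)^2},
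\]
with principal branches. Then $\Psi'=1/(\zeta\omega)$. Set $\psi(r)=\Imag\Psi(\zeta(r))-\pi/2$. By \eqref{eq:spine}, $-\pi/2\le\psi\le0$ and $\psi(0+)=0$. The Gil-Pelaez inversion formula reads
\[
P(X>0)-\frac12=\frac1\pi\lim_{r_0\to0,\ r_1\to\infty}\Imag\int_{ir_0}^{ir_1}e^{K(\zeta)}\Psi'(\zeta)\,d\zeta .
\]
By Cauchy's theorem, we may replace the segment by the curve $\zeta(r)$, $r_0\le r\le r_1$, and two circular arcs. The small arc subtends an angle $O(r_0)$ by \eqref{eq:spine}, so its contribution vanishes. The contribution of the large arc vanishes by the sector bound. Integration by parts now gives
\[
P(X>0)-\frac12=\frac1\pi\int_0^\infty e^{k(r)}\psi'(r)\,dr=\frac1\pi\int_0^\infty\psi(r)\{-k'(r)\}e^{k(r)}\,dr\le0 .
\]
This proves \eqref{eq:median}.\qed

\subsection{Finite-population lemmas}

Let $A$ be a simple random sample of $a\ge\max(2,\eta I)$ buyers. For a matrix $D$ with rows $D_1,\dots,D_I$, let $\bar D_A$ be the mean of the rows in $A$. Let $Q_AD$ be the matrix with rows $\{(I-1)/(a-1)\}^{1/2}(D_i-\bar D_A)$, $i\in A$. Then $\|Q_A\|\le C$, and for $i\in A$,
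\begin{equation}\label{eq:rows}
|D_i|-|\bar D_A|\le|(Q_AD)_i|\le C\max_l|D_l| .
\end{equation}
We define $Q_B$ for sellers in the same way.

\begin{lemma}\label{lem:srs}
If the rows of $D$ sum to zero, then $E|\bar D_A|^2\le C\|D\|_F^2/I^2$ and
\[
E\big|\,\|Q_AD\|_F^2-\|D\|_F^2\big|\le C\Big(\sum_i|D_i|^4\Big)^{1/2}\le C\|D\|_F\max_i|D_i| .
\]
\end{lemma}

\begin{proof}
The sampling variance formula gives $E|\bar D_A|^2=(a^{-1}-I^{-1})\|D\|_F^2/(I-1)$. It follows that
\[
\|Q_AD\|_F^2=\frac{I-1}{a-1}\Big(\sum_{i\in A}|D_i|^2-a|\bar D_A|^2\Big)
\]
has mean $\|D\|_F^2$. The first term in parentheses has variance at most $\sum_i|D_i|^4$. The term $a|\bar D_A|^2$ is nonnegative, with mean at most $\|D\|_F^2/(I-1)\le C(\sum_i|D_i|^4)^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:inv}
Let $u$, $v$ and all rows and columns of $M$ sum to zero, and let $|u|,|v|,\|M\|_F$ be bounded. Suppose that the absolute entries of $u,v$ and the norms of the rows and columns of $M$ are at most $\delta_n\to0$.
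\begin{enumerate}
\item[(i)] The pairs $(f,|\nabla f|^2)$ evaluated at $(x,y)$ and at a standard normal $g$ are tight. If one converges in law along a subsequence, the other has the same limit.
\item[(ii)] If $\|M\|\to0$, then $|u+My|^2=|u|^2+\|M\|_F^2+o_p(1)$ and $|v+M^\top x|^2=|v|^2+\|M\|_F^2+o_p(1)$. If also $\sigma\to\sigma_0$, then $f(x,y)\Rightarrow N(0,\sigma_0^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: Independent coordinates.}
We use the coupling of H\'ajek (1960). Let $p=|A_1|/I$, draw independent uniform variables $\xi_i$, and let $A_1$ index the $|A_1|$ smallest. Then
\[
x_i=\sqrt{\frac{I-1}{I}}\,\frac{1\{i\in A_1\}-p}{\sqrt{p(1-p)}},\qquad\text{and we set}\qquad \tilde x_i=\frac{1\{\xi_i\le p\}-p}{\sqrt{p(1-p)}} .
\]
The two index sets are nested, so $E|x-\tilde x|^2\le C\sqrt I$. The coordinates of $x-\tilde x$ are exchangeable. Hence, for every $h$ with zero sum,
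\[
E\{h^\top(x-\tilde x)\}^2\le|h|^2E|x-\tilde x|^2/(I-1)\le C|h|^2/\sqrt I .
\]
Construct $\tilde y$ in the same way, independently. We have
\[
f(x,y)-f(\tilde x,\tilde y)=(u+My)^\top(x-\tilde x)+(v+M^\top\tilde x)^\top(y-\tilde y).
\]
This difference, $M(y-\tilde y)$ and $M^\top(x-\tilde x)$ therefore all tend to zero in $L^2$. Tightness follows from second moments, and we may replace $(x,y)$ by $(\tilde x,\tilde y)$.

\textbf{Step 2: Invariance.}
We have $|\nabla f(\xi)|^2=|b|^2+2b^\top H\xi+\xi^\top H^2\xi$. At both $(\tilde x,\tilde y)$ and $g$, the diagonal part $\sum_l|H_l|^2\xi_l^2$ has variance at most $C\sum_l|H_l|^4\le C\delta_n^2$. Replacing it by its mean leaves a multilinear polynomial $f_2$ of bounded variance.

The influence of a coordinate is the sum of the squared coefficients of the monomials that contain it. For $f$, coordinate $l$ has influence $b_l^2+|H_l|^2\le2\delta_n^2$. For $f_2$, its influence is at most $4|H_l|^2(|b|^2+\|H\|^2)\le C\delta_n^2$.

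We now apply Theorem 3.18 of Mossel et al.\ (2010). It concerns a multilinear polynomial of bounded degree and variance, with all influences at most $\delta$, in independent standardized variables with bounded third absolute moments. It states that replacing these variables by standard normals changes the expectation of any fixed function of the polynomial with bounded third derivative by $O(\sqrt\delta)$. Applying it to the sine and cosine of each fixed linear combination of $f$ and $f_2$ proves (i).

\textbf{Step 3: Small spectral norm.}
The variable $|u+M\tilde y|^2$ has mean $|u|^2+\|M\|_F^2$ and variance at most $C(|M^\top u|^2+\|M^\top M\|_F^2)\le C\|M\|^2$. The same holds on the other side of the market and for normal inputs. Finally, write $g=(g_x,g_y)$. Given $g_y$, the law of $f(g)$ is $N(v^\top g_y,|u+Mg_y|^2)$. So $f(g)\Rightarrow N(0,\sigma_0^2)$, and (i) completes the proof.
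\end{proof}

Put $p_k=u_k+M_ky$. For the total effect put $q_k=v_k+M_k^\top x$, and for the spillover put $(q_1,q_0)=(v+M^\top x,0)$. Taking row and column means of the observed blocks gives the exact identities
\begin{equation}\label{eq:id}
\hat u_k=Q_{A_k}p_k,\qquad\hat v_k=Q_{B_k}q_k,\qquad\hat M_k=Q_{A_k}M_kQ_{B_k}^\top .
\end{equation}
Also $\nabla f(x,y)=(p_1+p_0,\ q_1+q_0)$.

\begin{lemma}\label{lem:est}
Suppose $s=1$ and $L\to0$.
\begin{enumerate}
\item[(i)] $|\hat u_k|-|p_k|$, $|\hat v_k|-|q_k|$ and $\|\hat M_k\|_F-\|M_k\|_F$ are $o_p(1)$. Hence $\hat G\ge|\nabla f(x,y)|-o_p(1)$, and $\hat G$ and $\hat s$ are $O_p(1)$.
\item[(ii)] $\lambda-o_p(1)\le\hat\lambda\le C\lambda$.
\item[(iii)] $\hat L=O_p(\sqrt L)$.
\item[(iv)] If $\lambda\to0$, then $\hat s=1+o_p(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Expectations of convex functions of a sample sum are no larger without replacement than with replacement (Hoeffding, 1963, Theorem 4). This gives $E(h^\top y)^4\le C|h|^4$ for $h$ with zero sum. Hence
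\begin{equation}\label{eq:four}
E\sum_ip_{ki}^4\le C\sum_i\big(u_{ki}^4+|(M_k)_i|^4\big)\le CL^2,
\end{equation}
and likewise for $q_k$. Apply Lemma \ref{lem:srs} to $p_k$ given $w^S$, and to $q_k$ given $w^B$. For $\hat M_k$, apply it first to $M_k$. Then apply it, given $w^B$, to $(Q_{A_k}M_k)^\top$, whose rows have norm at most $CL$. The last sentence of (i) follows from the triangle inequality and $E|p_k|^2+E|q_k|^2\le C$.

(ii) The upper bound follows from \eqref{eq:id}. For the lower bound, let $e$ be a top right singular vector of $M_k$. The entries of $M_ke$ are at most $L$ in absolute value, so Lemma \ref{lem:srs} gives $\|Q_{A_k}M_k\|\ge|Q_{A_k}M_ke|=\|M_k\|+o_p(1)$. Repeat this argument for $(Q_{A_k}M_k)^\top$ given $w^B$.

(iii) By \eqref{eq:rows} and \eqref{eq:four}, the largest absolute entries of $\hat u_k$ and $\hat v_k$ are $O_p(\sqrt L)$. By \eqref{eq:rows} and \eqref{eq:id}, the rows and columns of $\hat M_k$ have norm at most $CL$.

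(iv) Lemma \ref{lem:inv}(ii) gives $|p_k|^2=|u_k|^2+\|M_k\|_F^2+o_p(1)$. It gives $|q_k|^2=|v_k|^2+\|M_k\|_F^2+o_p(1)$ for the total effect, and $|q_1|^2=V^2+\|M\|_F^2+o_p(1)$ for the spillover. Now use (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a) and (b)}

For the spillover, the sharp null implies that, given $w^S$, the outcomes in the columns $B_0$ do not depend on $w^B$. So $t^*$ is the conditional $(1-\alpha)$-quantile of $T$. For the total effect, $t^*$ is at least the $(1-\alpha)$-quantile of $T$ by definition. This proves (a).

For (b), it suffices to show that under Assumption \ref{ass:lind}, for every $t>0$,
\begin{equation}\label{eq:weak}
\limsup P\Big\{\hat\tau-\tau>t\hat\sigma+\frac{1+t^2}{2}\hat\lambda\Big\}\le1-\Phi(t).
\end{equation}
Rescale so that $s=1$. Passing to a subsequence, assume that $\lambda\to\lambda_0$, $\sigma\to\sigma_0\le1$ and $f(x,y)-t|\nabla f(x,y)|\Rightarrow X_0$.

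Suppose $\lambda_0=0$. Then $\hat\sigma\ge\hat s=1+o_p(1)$ by Lemma \ref{lem:est}(iv), and $\hat\tau-\tau\Rightarrow N(0,\sigma_0^2)$ by Lemma \ref{lem:inv}(ii). This gives \eqref{eq:weak}.

Suppose $\lambda_0>0$. By Lemma \ref{lem:est}(i) and (ii), $\hat\lambda>\epsilon_n\hat s$ with probability tending to one. So $\hat\sigma\ge|\nabla f(x,y)|-o_p(1)$ and $\hat\lambda\ge\lambda_0-o_p(1)$. The left side of \eqref{eq:weak} is then at most $P\{X_0\ge(1+t^2)\lambda_0/2\}$. For $0<t'<t$, this is at most
\[
P\Big\{X_0>\frac{1+t'^2}{2}\lambda_0\Big\}\le\liminf P\Big\{f(g)-t|\nabla f(g)|>\frac{1+t'^2}{2}\lambda\Big\}\le1-\Phi(t').
\]
The first inequality uses Lemma \ref{lem:inv}(i). The second uses Proposition \ref{prop:gauss} and $\|M\|\le\lambda$. Let $t'\uparrow t$.\qed

\subsection{Proof of Theorem \ref{thm:cal}}

We show that for every sequence of arrays $Y^1=Y^0=Y$ and every $t>0$,
\begin{equation}\label{eq:sharp}
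\limsup P(T>t)\le1-\Phi(t).
\end{equation}
For the spillover, the probability is conditional on an arbitrary sequence of values of $w^S$. Every permutation distribution in Procedure \ref{proc} is such a conditional law. Since $1-\Phi(t)<\alpha$ for $t>z$, the theorem follows. We pass to subsequences freely.

\textbf{Step 1: The spillover.}
Given $w^S$, the vector $h=u+My$ and the matrix $N=MQ_{B_0}^\top$ are fixed. Put $\pi_k=\theta_k/(\theta_1+\theta_0)\ge\eta$. By \eqref{eq:f} and \eqref{eq:id},
\[
\hat\tau=h^\top x,\qquad[\hat u_k,\hat M_k]=\pi_kQ_{A_k}D,\qquad D:=[h,N].
\]
If $D=0$, then $T=0$. Otherwise rescale so that $\|D\|_F=1$, and assume that $\max_i|D_i|\to\ell$.

If $\ell=0$, Lemma \ref{lem:srs} gives
\[
\hat\sigma^2\ge\hat U^2+\hat F^2=\max\{|h|^2,\|N\|_F^2\}+o_p(1).
\]
The maximum is at least $1/2$. By Lemma \ref{lem:inv}(ii), $h^\top x\Rightarrow N(0,\lim|h|^2)$. This gives \eqref{eq:sharp}.

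If $\ell>0$, take a buyer $i$ that attains the maximum. This buyer belongs to $A_1$ or $A_0$, and $\bar D_{A_k}=o_p(1)$ for both $k$. By \eqref{eq:rows}, $\sqrt2\hat L\ge\eta\ell-o_p(1)$. Since $\hat\tau=O_p(1)$ and $\epsilon_n\to0$, the second condition in \eqref{eq:T} gives $P(T>0)\to0$.

\textbf{Step 2: The total effect with no extreme entry.}
If $s=0$, then $Y$ is constant and $T=0$. Suppose now that $\operatorname{range}(Y)/(IJs)\to0$, where the range is the largest entry minus the smallest. Rescale so that $s=1$. Then the entries of $M_k$ tend to zero uniformly. If $L\to0$, \eqref{eq:sharp} follows from \eqref{eq:weak}.

Otherwise, some unit has influence bounded away from zero. By symmetry, suppose it is a buyer $i$. The quantities $u_0,M_0$ are scalar multiples of $u_1,M_1$, with factors whose absolute values are bounded away from zero and infinity. So, for some $\delta>0$, one of the following holds for both $k$.
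\begin{itemize}
\item $|(M_k)_i|\ge\delta$. Lemma \ref{lem:srs}, applied on the seller side, shows that row $i$ of $M_kQ_{B_k}^\top$ has norm at least $\delta-o_p(1)$.
\item $|(M_k)_i|\to0$ and $|u_{ki}|\ge\delta$. Then $E(M_ky)_i^2\to0$, so $|p_{ki}|\ge\delta-o_p(1)$.
\end{itemize}
In both cases apply \eqref{eq:rows} and Lemma \ref{lem:srs}, given $w^S$, to the arm that contains $i$. This gives $\hat L\ge\delta-o_p(1)$, so $P(T>0)\to0$ as in Step 1.

\textbf{Step 3: Large sets of pairs are partly observed.}
Call $(i,j)$ observed if $w_i^B=w_j^S$. A fixed set of $h$ pairs meets at least $\sqrt h$ rows or at least $\sqrt h$ columns. Suppose it is rows. Given $w^S$, the set can be entirely unobserved only if each of these buyers has a prescribed treatment. At least $\sqrt h/2$ of the prescribed values agree. Therefore
\begin{equation}\label{eq:hit}
P(\text{none of the $h$ pairs is observed})\le(1-\eta)^{\sqrt h/2}.
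\end{equation}

\textbf{Step 4: The total effect for arbitrary arrays.}
Let $m$ be a median of the entries of $Y$. Rank the pairs so that their distances $|Y_{ij}-m|$ are $d_1\ge d_2\ge\cdots$. Let $R$ be the rank of the first observed pair. By \eqref{eq:hit}, $R$ is tight. Also by \eqref{eq:hit}, with probability tending to one we observe both an entry at most $m$ and an entry at least $m$. On this event, the range of the observed entries is at least $d_R$.

Let $Y^{(h)}$ be $Y$ with its $h-1$ top-ranked entries replaced by $m$, and let $s_h$ be the value of $s$ for this array. Its range is at most $2d_h$. On $\{R\ge h\}$, the arrays $Y$ and $Y^{(h)}$ produce the same observed blocks. By a diagonal argument, assume that $d_h/(IJs_h)\to\varrho_h\in[0,\infty]$ for each $h$, reading the ratio as zero when $s_h=0$. Let $h^*\le\infty$ be the first index with $\varrho_h=0$.

If $h^*<\infty$, Step 2 applied to $Y^{(h^*)}$ gives $\limsup P(T>t,\ R\ge h^*)\le1-\Phi(t)$.

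Now fix $h<h^*$. Each observed entry differs from its block mean by a row effect, a column effect and a residual, whose sum is at most $CIJ\hat L$ in absolute value. On $\{T>0\}$ we have $\hat L<\epsilon_n\hat\tau$, so the range of the observed entries is at most $(1+CIJ\epsilon_n)\hat\tau$. Outside an event of vanishing probability, $\{T>0,R=h\}$ therefore implies
\[
\frac{\hat\tau(Y^{(h)})}{s_h}\ge\frac{d_h}{IJs_h}\cdot\frac{1}{(IJ)^{-1}+C\epsilon_n}\longrightarrow\infty .
\]
The left side has mean zero and variance at most one. Hence $P(T>0,R=h)\to0$ for each fixed $h<h^*$. Tightness of $R$ completes the proof of \eqref{eq:sharp}.\qed

\subsection{Proof of Theorem \ref{thm:main}(c) and (d)}

By Theorem \ref{thm:cal}, $\bar t=\max(z,t^*)$ tends to $z$ uniformly in the data. The test rejects exactly when
\[
\hat\tau>\max\Big\{\bar t\hat\sigma+\frac{1+\bar t^2}{2}\hat\lambda,\ \hat L/\epsilon_n\Big\}.
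\]
If $L/s=o(\epsilon_n^2)$, Lemma \ref{lem:est} gives $\hat L/\epsilon_n=o_p(s)$ and $\hat\sigma+\hat\lambda=O_p(s)$. Since $\hat\tau=\tau+O_p(s)$, this proves (c).

If also $\lambda/s=o(\epsilon_n)$, then $\hat\lambda\le C\lambda=o(\epsilon_ns)$ and $\hat s/s\to1$ in probability. So $\hat\sigma=\hat s$ with probability tending to one, and the threshold is $(z+o_p(1))s$. When $\liminf\sigma/s>0$, Lemma \ref{lem:inv}(ii) gives $(\hat\tau-\tau)/\sigma\Rightarrow N(0,1)$. This proves (d).\qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Let $I=J=n$ be even, with half of each side treated, and let $e_i=(-1)^i/\sqrt n$. For a fixed $a>0$, choose the potential outcomes so that $\tau=0$ and
\[
u_1=u_0=\frac{a\,e}{2\sqrt2},\qquad v=\frac{a\,e}{\sqrt2},\qquad M_1=M_0=-\frac12ee^\top .
\]
Then $s^2=a^2+1$ and $L=O(n^{-1/2})$. By Lemma \ref{lem:inv}(ii), the variables $e^\top(x\pm y)/\sqrt2$ converge jointly to independent standard normals $Z,Z'$. Hence, jointly,
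\[
\hat\tau\Rightarrow aZ-\tfrac12(Z^2-Z'^2),\qquad|\nabla f(x,y)|^2\Rightarrow(a-Z)^2+Z'^2 .
\]
Here $p_1=p_0$, and each $\hat M_k$ has rank at most one. So Lemma \ref{lem:est}(i) gives $\hat G=|\nabla f(x,y)|+o_p(1)$ and $\hat\lambda=\hat F=1+o_p(1)$. Also $\hat s^2\le\hat G^2+\hat F^2$. The lower limit in the proposition is therefore at least
\[
P_a=P\Big\{aZ-\tfrac12(Z^2-Z'^2)>z\sqrt{(a-Z)^2+Z'^2+1}+\kappa\Big\}.
\]

Let $a\to\infty$ and restrict to $|Z|,|Z'|\le\log a$, at a cost of $o(1/a)$. There the square root is $a-Z+O(a^{-1}\log^2a)$, and the inequality becomes
\[
a(Z-z)-\tfrac12(Z-z)^2>\kappa-\tfrac12(z^2+Z'^2)+O(a^{-1}\log^2a).
\]
The left side increases in $Z$ on this range, so the boundary lies at
\[
Z=z+a^{-1}\{\kappa-\tfrac12(z^2+Z'^2)\}+O(a^{-2}\log^4a).
\]
Integrating over $Z$ and then $Z'$ gives
\[
P_a=\alpha+\frac{\Phi'(z)}{a}\Big(\frac{1+z^2}{2}-\kappa\Big)+o(1/a).
\]
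This exceeds $\alpha$ for a large fixed $a$.\qed

\subsection{Proof of Proposition \ref{prop:env}}

In model \eqref{eq:model}, $s^2=\sigma^2$ is a nonnegative combination of three chi-square variables, each with at least $n-1$ degrees of freedom. So $s/s_*\to1$ in probability. The standard bounds $\|\Xi\|=O_p(\sqrt I+\sqrt J)$ and $\max_i|(P_Ig_B)_i|=O_p(\sqrt{\log I})$, with the analogous bound for sellers, give $L/s\le n^{-1/4}$ and $\lambda/s\le n^{-1/4}$ with probability tending to one. Properties (b) and (d) hold along every sequence that satisfies these inequalities. They thus hold uniformly over such arrays, and also after averaging over the model.

Given the assignment, the observed outcomes are jointly normal. Their law is invariant under permutations of buyers and of sellers within treatment groups. So the covariance of either block mean with an entry is constant over each block. It follows that $\hat\mu=(\hat\mu_1,\hat\mu_0)^\top$ is independent of the deviations from the block means, whose law does not depend on $\mu=(\mu_1,\mu_0)^\top$. By symmetry, $\hat\mu\sim N(\mu,\Sigma)$ with $\Sigma$ free of the assignment. With $e=(1,-1)^\top$ we have $e^\top\Sigma e=E\sigma^2=s_*^2$, so $\hat\tau\sim N(\tau,s_*^2)$. Theorem \ref{thm:main}(d) now gives the stated power of Procedure \ref{proc}.

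For the upper bound, compare $\mu$ with $\mu'=\mu-\tau\Sigma e/s_*^2$, which satisfies $e^\top\mu'=0$. Under $\mu'$, a test with property (b) has average rejection probability at most $\alpha+o(1)$. The vector $\hat\mu-\hat\tau\Sigma e/s_*^2$ is independent of $\hat\tau$ and has the same law under $\mu$ and $\mu'$. So the likelihood ratio is that of $N(\tau,s_*^2)$ to $N(0,s_*^2)$, evaluated at $\hat\tau$. The Neyman--Pearson lemma gives the bound.\qed

\subsection{Proof of Proposition \ref{prop:crt}}

View $\mathcal U$ as the edge set of a bipartite graph. Let its $h$th connected component have $I_h$ buyers, $J_h$ sellers and $n_h\le I_hJ_h$ edges. All units in a component share one treatment $D_h$. Let $P$ be the joint law of $(\mathbf W,\mathcal C,Y_{\mathcal U})$. Define $P'$ in the same way, except that when generating $Y_{\mathcal U}$ each $D_h$ is replaced by an independent $N(1/2,1/4)$ variable. Under $P'$, $Y_{\mathcal U}$ is independent of $\mathbf W$ given $\mathcal C$, so the test rejects with probability at most $\alpha$.

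Put $\xi_h=\tau\sqrt{n_h}/2$ and condition on $(\mathbf W,\mathcal C)$. The sum of the outcomes in component $h$, divided by $\sqrt{n_h}$, is $N(2\xi_hD_h,1)$ under $P$ and $N(\xi_h,1+\xi_h^2)$ under $P'$. The deviations from the component means are independent of these sums and have the same law under both. Therefore
\[
\mathrm{KL}(P\|P')=E\sum_h\tfrac12\log(1+\xi_h^2)\le\frac{5}{24}\,\tau\,E\sum_h\sqrt{I_hJ_h}\le\frac5{24}\,\tau\sqrt{IJ}.
\]
The last step is the Cauchy--Schwarz inequality. The middle step uses $\log(1+\xi^2)\le5\xi/6$ for $\xi\ge0$. To check this, note that the difference $5\xi/6-\log(1+\xi^2)$ vanishes at zero, and its only interior local minimum, at $\xi=(6+\sqrt{11})/5$, exceeds $0.05$. The data-processing inequality, applied to the decision of the test, now gives the first claim.

For the second claim, in the balanced design each of $|u_k|^2$, $|v_k|^2$ and $\|M_k\|_F^2$ equals $(1+o_p(1))/(IJ)$. So $IJs^2\to12$ in probability. The conditions of Theorem \ref{thm:main}(d) on $L$ and $\lambda$ hold as in the preceding proof. Since $\hat\tau\sim N(\tau,8/(IJ))$, the power is $\Phi\{(\tau\sqrt{IJ}-\sqrt{12}\,z)/\sqrt8\}+o(1)$.\qed

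\end{document}
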